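\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{N-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{\bf Asymptotic self-similarity and symmetry breaking at blow-up for a reaction-diffusion equation with critically strong weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the blow-up of the minimal solution to
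$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,\quad 1<m<2,\quad m+p=2,\quad \sigma>2,
$$
for compactly supported data without any symmetry. Near the blow-up time the radius of the support is \emph{exactly} that of the widest self-similar solution, and it is attained on a fixed closed set of directions $\Sigma$. Every non-empty closed subset of the sphere occurs and carries its own blow-up profile. The radial profile is unstable for every $\sigma>2$. In dimension one, every minimal solution converges to one of exactly three profiles, two of which are not even. In any dimension, for $\sigma\geq2N+18$, the solutions with a single direction converge to a universal non-radial profile whose support is an explicit petal.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior near the blow-up time of general solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,T),
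\end{equation}
where $N\geq1$, $1<m<2$, $p=2-m$ and $\sigma>2$. The initial condition $u_0\not\equiv0$ is continuous, non-negative and compactly supported. No symmetry or monotonicity is required of it.

For $\sigma=0$ and $p>1$, the role of self-similar solutions as blow-up patterns is classical, see \cite[Chapter 4]{S4}. For $\sigma=0$ and $p<1$ the theory is due to de Pablo and V\'azquez \cite{dPV90,dPV91,dPV92}. They showed that, when $m+p\geq2$, compactly supported data produce infinitely many solutions, which are global in time. One of them is \emph{minimal}, and it is the one obtained by approximating the reaction from below with Lipschitz functions. Minimal solutions for the weight $(1+|x|)^{\sigma}$ were constructed by Iagar, Mu\~noz and S\'anchez \cite{IMS23}.

Iagar and S\'anchez \cite{IS20,IS22} discovered that the weight produces blow-up even though $p<1$. In our range of exponents they studied the solutions
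\begin{equation}\label{SS}
(T-t)^{-\alpha}f\big(x(T-t)^{\beta}\big),\qquad \alpha=\frac{\sigma+2}{(\sigma-2)(m-1)},\quad \beta=\frac{2}{\sigma-2}.
\end{equation}
They proved in \cite{IS22} for $N=1$, and with Mu\~noz in \cite{IMS22} for $N\geq2$, that a radial profile with interface at $|\xi|=\xi_0$ exists if and only if
$$
0<\xi_0\leq\xi_{max}:=\left(\frac{\beta^2}{4m}\right)^{1/(\sigma-2)}.
$$
Much less is known about solutions which are not self-similar. The closest work is that of Ferreira, Iagar and S\'anchez \cite{FIS26}, who obtain the blow-up rate and an upper bound for the support when $1<p<m$ and the data are radial. Convergence to a profile is listed there as an open problem.

The classification in \cite{IS22} thus raises two questions. Which interface, out of a continuum, does the evolution select? And do general solutions approach the profiles found there? We show that $\xi_{max}$ is always selected. The second answer is less expected: the radial profiles are approached only when the solution advances equally far in all directions, and otherwise new, non-radial profiles appear.

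\bigskip

\noindent\textbf{Main results.} We work with the following notions.

\begin{definition}
A \textbf{solution} is a continuous, non-negative distributional solution to \eqref{eq1} whose support stays bounded on compact time intervals. The \textbf{minimal solution} is the least solution with initial condition $u_0$, and $T$ is its maximal time of existence. A \textbf{profile} is a function $f$ on $\real^N$, not necessarily radial, such that \eqref{SS} is a solution.
\end{definition}

Let $R(t)=\max\{|x|:x\in\supp u(t)\}$. The first result holds without any restriction on the exponents or on the data.

\begin{theorem}\label{th.edge}
For every minimal solution we have $0<T<\infty$, and there are $t_0<T$, a non-empty closed set $\Sigma\subseteq\sph$ and $C_1,C_2>0$ such that, for all $t\in[t_0,T)$,
\begin{gather*}
R(t)=\xi_{max}(T-t)^{-\beta},\qquad \{\omega\in\sph:R(t)\omega\in\supp u(t)\}=\Sigma,\\
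C_1(T-t)^{-\alpha}\leq\|u(t)\|_{\infty}\leq C_2(T-t)^{-\alpha}.
\end{gather*}
One can take $t_0=0$ if $u_0^{m-1}$ is Lipschitz with constant at most $\frac{m-1}{2\sigma\sqrt m}R(0)^{\sigma/2}$.
\end{theorem}

We call $\Sigma$ the \emph{set of directions} of $u$. The formula for $R(t)$ is an identity, not just an asymptotic relation. Under the last hypothesis it gives $T=(\xi_{max}/R(0))^{1/\beta}$, and $\Sigma$ is read off from the farthest points of $\supp u_0$.

\medskip

\noindent\textbf{A formal calculation to understand the role of $\Sigma$.} At an interface moving with normal speed $c$, the slope $g$ of the pressure $mu^{m-1}/(m-1)$ solves $g^2-cg+m|x|^{\sigma}=0$. Hence $c\geq2\sqrt m|x|^{\sigma/2}$. Set $k=1/\beta=(\sigma-2)/2$. The travel time at the least speed is the distance in the metric
$$
d\rho^2+k^2\rho^2d\omega^2,\qquad \rho=(\xi_{max}/|x|)^k,
$$
which is a cone with its vertex at $|x|=\infty$. Blow-up occurs when the interface reaches the vertex. A smooth front arriving from a single direction looks flat there, and a flat front has the equation $\rho\cos k\theta=T-t$, where $\theta$ is the angle from that direction. It is very far from being a sphere.

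Accordingly, let $\theta_\Sigma(\xi)$ be the angular distance from $\xi/|\xi|$ to $\Sigma$ (for $N=1$ it is $0$ or $\infty$), and define
\begin{equation}\label{Omega}
\Omega_\Sigma=\left\{\xi\neq0:\ k\theta_\Sigma(\xi)<\frac{\pi}{2},\ \ |\xi|^k<\xi_{max}^k\cos\big(k\theta_\Sigma(\xi)\big)\right\}.
\end{equation}

\medskip

\noindent\textbf{Classification of the blow-up patterns.} We write
$$
U(\xi,t)=(T-t)^{\alpha}u\big(\xi(T-t)^{-\beta},t\big).
$$

\begin{theorem}\label{th.prof}
Let $\Sigma\subseteq\sph$ be closed and non-empty.

(a) Among the profiles that are positive in $\Omega_\Sigma$ there is a least one, $f_\Sigma$. Its support lies in $\{|\xi|\leq\xi_{max}\}$ and meets $\{|\xi|=\xi_{max}\}$ exactly in $\xi_{max}\Sigma$. There are minimal solutions with set of directions $\Sigma$ for which $U(t)\to f_\Sigma$ uniformly as $t\to T$.

(b) For every minimal solution with set of directions $\Sigma$, the family $U(t)$ is precompact in the uniform norm. Each of its limit points as $t\to T$ lies above $f_\Sigma$, and has a support which meets $\{|\xi|=\xi_{max}\}$ exactly in $\xi_{max}\Sigma$. In particular, no limit point is radial unless $\Sigma=\sph$.
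\end{theorem}

The convergence theorem involves the condition
\begin{equation}\label{K}
K:=\big(4+(m-1)(N+2)\big)\beta+\big(4+2(m-1)N\big)\beta^2<3-m.
\end{equation}
It holds for all $m\in(1,2)$ if $\sigma\geq2N+18$. In any fixed dimension it also holds if $\sigma>4+2\sqrt3$ and $m$ is close enough to $1$.

\begin{theorem}\label{th.conv}
Let $u$ be a minimal solution with set of directions $\Sigma$. Then
$$
\lim_{t\to T}\|U(t)-f_\Sigma\|_{\infty}=0
$$
in each of the following cases.

(a) $N=1$, for all $\sigma>2$ and all data. There are thus exactly three blow-up patterns: the even profile $f_{\{-1,1\}}$, the non-even profile $f_{\{1\}}$, and its reflection.

(b) $\Sigma=\sph$, for all $N\geq1$ and $\sigma>2$.

(c) Condition \eqref{K} holds and $\Sigma$ is a single point or, more generally, a finite set with mutual distances larger than $2\pi\beta$. In this case $\{f_\Sigma>0\}=\Omega_\Sigma$, the sets $\supp U(t)$ converge to $\overline{\Omega_\Sigma}$ in the Hausdorff distance, and
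$$
u(x,t)\leq C(1+|x|)^{(\sigma+2)/(m-p)}\quad\text{for all } t<T,
$$
so that blow-up takes place only at space infinity.
\end{theorem}

A single direction is the typical situation, in the following sense.

\begin{corollary}\label{cor}
(a) Let $u_0^{m-1}$ be Lipschitz. For almost every $x_0\in\real^N$, the minimal solution with datum $\varepsilon u_0(\cdot-x_0)$ has a single direction, provided that $\varepsilon>0$ is small or that $\varepsilon=1$ and $|x_0|$ is large.

(b) Let $u$ be any minimal solution, $t_1\in[t_0,T)$ and $e\in\Sigma$. There are perturbations of $u(t_1)$, arbitrarily small both uniformly and in the Hausdorff distance of the supports, whose minimal solutions have set of directions $\{e\}$.
\end{corollary}

Hence the radial profile is unstable for all $N\geq1$ and $\sigma>2$. If $N=1$ or \eqref{K} holds, all the solutions produced by the corollary converge to the same profile, up to an orthogonal transformation. We do not prove convergence for $N\geq2$ outside cases (b) and (c) of Theorem \ref{th.conv}. There it remains open whether the limit points in Theorem \ref{th.prof}(b) always equal $f_\Sigma$.

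\medskip

\noindent\textbf{A comment on the techniques.} Neither a phase space nor intersection comparison is available for non-radial solutions. We first locate the interface with explicit barriers, and then recover the solution from its support through a contraction property of the pressure. For the porous medium equation that contraction is due to Chmaycem, Jazar and Monneau \cite{CJM}. It survives here because, when $m+p=2$, the reaction in the pressure equation sees only the positivity set. The use of a travel-time metric comes from the geometric optics of KPP fronts \cite{ES}, and the minimal speed for $\sigma=0$ goes back to \cite{dPV91}. Our radial barrier is obtained by integrating one half of the critical parabola of \cite{IS22}, and the invariance argument in Lemma \ref{lem.ode} adapts \cite[Lemma 3.2]{IS22}.

\section{The pressure and the comparison tools}\label{sec.tools}

Put $n=m-1\in(0,1)$ and $\nu=n\alpha=1+2\beta$, and introduce the normalized pressure
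$$
v(x,t)=\frac{m}{n\xi_{max}^2}\,u^n(\xi_{max}x,t).
$$
In its positivity set, $v$ is a classical solution to
\begin{equation}\label{pressure}
\cL v:=nv\Delta v+|\nabla v|^2+a-v_t=0,\qquad a(x)=\frac{\beta^2}{4}|x|^{2k+2}.
\end{equation}
From now on we use the word solution also for $v$, and we measure lengths in the new unit, so that $\xi_{max}=1$. Given $\tau$, write $v=(\tau-t)^{-\nu}w(\xi,s)$ with $\xi=x(\tau-t)^{\beta}$ and $s=-\ln(\tau-t)$. Then $\cL v=(\tau-t)^{-\nu-1}(\cE[w]-w_s)$, where
\begin{equation}\label{E}
\cE[w]=w(n\Delta w-\nu)+Q[w],\qquad Q[w]=|\nabla w|^2+\beta\xi\cdot\nabla w+a(\xi).
\end{equation}
Unless otherwise stated, $\tau=T$.

We use three standard facts about the porous medium equation with a source.
\begin{itemize}
\item With a bounded weight and a Lipschitz reaction, the Cauchy problem is well posed, satisfies the comparison principle and has finite speed of propagation \cite{VPME}.
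\item Families of solutions with locally uniformly bounded values and sources are locally equicontinuous \cite{DiB}.
\item If $u_1$ is a weak subsolution with source $h_1$ and $u_2$ is a weak supersolution with source $h_2$, then Kato's inequality
$$
\partial_t(u_1-u_2)_+\leq\Delta(u_1^m-u_2^m)_++(h_1-h_2)\mathbf{1}_{\{u_1>u_2\}}
$$
holds in the sense of distributions \cite{Otto}.
\end{itemize}

As in \cite{dPV91,IMS23}, let $u_j$ solve the problem with datum $u_0$ and reaction $\min\{|x|,j\}^{\sigma}\min\{u^p,ju\}$. The sequence $u_j$ increases and lies below every solution with datum at least $u_0$. Its limit is the minimal solution, and $T$ is the supremum of the times up to which this limit is bounded and has bounded support. We shall see in Section \ref{sec.edge} that $T>0$.

A \emph{barrier} in an open set is a non-negative, locally Lipschitz function $\overline v$ which, in $\{\overline v>0\}$, is locally semiconcave in $x$ and satisfies $\cL\overline v\leq0$ almost everywhere. The associated density $\overline u$ is then a weak supersolution. Indeed, this is clear in $\{\overline v>0\}$, and cutting off the test functions at the level $\overline v=\varepsilon$ produces an error $O(\varepsilon^{1/n-1})$.

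\begin{lemma}\label{lem.comp}
Let $v$ be a minimal solution and let $\cO$ be relatively open in $\real^N\times[t_1,t_2)$, with $t_2\leq T$. Let $\overline v$ be a barrier in $\cO$, continuous on the relative closure of $\cO$. If $v\leq\overline v$ in $\cO\cap\{t=t_1\}$ and $v<\overline v$ on the relative boundary of $\cO$, then $v\leq\overline v$ in $\cO$. If $\cO$ is the whole strip and the support of $\overline v$ is bounded on compact time intervals, the hypothesis $t_2\leq T$ can be dropped and becomes part of the conclusion.
\end{lemma}

\begin{proof}
The function $(u_j-\overline u)_+\mathbf{1}_{\cO}$ has compact support in $x$, and it vanishes at $t=t_1$ and near the relative boundary of $\cO$. Since $\overline u$ is a supersolution to the $j$-th problem, Kato's inequality and Gronwall's lemma show that it vanishes identically. We then let $j\to\infty$.
\end{proof}

Let $d$ be the distance in $\real^N\setminus\{0\}$ associated to the length element $|dx|/(2\sqrt a)$. With $\rho=|x|^{-k}$, its square is $d\rho^2+k^2\rho^2d\omega^2$. If $x_0$ and $x$ form an angle $\theta$ with $k\theta<\pi$, we can unfold the sector between them onto a plane and get
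\begin{equation}\label{dist}
d(x_0,x)\leq|\rho_0-\rho e^{ik\theta}|.
\end{equation}
For $N=1$ we only use this with $\theta=0$.

\begin{lemma}[Minimal speed]\label{lem.speed}
Let $v$ be any solution.

(a) If $0\neq x_0\in\supp v(t_1)$ and $t>t_1+d(x_0,x)$, then $v(x,t)>0$.

(b) Let $0<\varrho<|x_0|$ and $0<\tau\leq1$. If $v(t_1)>0$ in $\overline{B(x_0,\varrho)}$, then $v(t_1+\tau)\geq c$ in $B(x_0,\varrho/2)$, where $c>0$ does not depend on $v$ or $t_1$.
\end{lemma}

\begin{proof}
Let $x(t)$ be a smooth curve on a compact time interval starting at $t_1$. Assume that the tube $\{|x-x(t)|\leq\varrho\}$ avoids the origin, that $|\dot x(t)|\leq2(1-2\eta)\sqrt{a(x)}$ in it for some $\eta>0$, and that $v(t_1)>0$ on its base. Choose $\gamma\in(1/2,1)$ with $n(1-\gamma)/\gamma\leq\eta$ and set
$$
\underline v=\varepsilon(t)\psi_+^{\gamma},\qquad \psi=\varrho^2-|x-x(t)|^2,\qquad \varepsilon(t)=\varepsilon_0+\varepsilon_1(t-t_1),
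$$
with $0<\varepsilon_0\leq\varepsilon_1$. Where $\psi>0$ we have
\begin{gather*}
\underline v\Delta\underline v=-\frac{1-\gamma}{\gamma}|\nabla\underline v|^2-2N\gamma\varepsilon^2\psi^{2\gamma-1},\\
\underline v_t\leq\varepsilon_1\psi^{\gamma}+(1-2\eta)\big(a+|\nabla\underline v|^2\big).
\end{gather*}
Hence $\cL\underline v\geq\eta|\nabla\underline v|^2$ once $\varepsilon_1$ is small, depending only on the tube and on $\eta$. Since $\gamma<1$, we have $\eta|\nabla\underline v|^2\geq a$ wherever $\underline v$ is positive and small enough, so the reaction is not needed there. Thus $\underline v$ is a weak subsolution to the $j$-th problem for $j$ large, while $v$ is a supersolution to it. Taking $\varepsilon_0$ so small that $\underline v(t_1)\leq v(t_1)$, we obtain $v\geq\underline v$.

A constant curve gives (b). For (a), start from a point close to $x_0$ where $v(t_1)>0$, follow an almost minimizing curve, and take $\varrho$ small.
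\end{proof}

Applying part (a) along a ray, we deduce that
\begin{equation}\label{mono}
t+R(t)^{-k}\ \text{ is non-increasing},\qquad T\leq t+R(t)^{-k}.
\end{equation}

The diffusive part of the next computation is a case of the contraction family in \cite{CJM}.

\begin{lemma}[Contraction]\label{lem.contr}
Let $q=(2-n)/n>1$. If the positivity sets of two solutions $v_1$, $v_2$ on $\real^N\times[t_1,t_2]$ differ by a null set, then
$$
\|v_1(t_2)-v_2(t_2)\|_q\leq\|v_1(t_1)-v_2(t_1)\|_q.
$$
\end{lemma}

\begin{proof}
Let $u_{(i)}$ be the density of $v_i$. In a ball containing both supports, let $u_i^{\varepsilon}$ solve the porous medium equation with the given source $|x|^{\sigma}u_{(i)}^p$, initial value $u_{(i)}(t_1)+\varepsilon$ and boundary value $\varepsilon$. This solution is classical for $t>t_1$, satisfies $u_i^{\varepsilon}\geq\max\{u_{(i)},\varepsilon\}$, and decreases to $u_{(i)}$ as $\varepsilon\to0$. Its pressure $v_i^{\varepsilon}$ solves \eqref{pressure} with $a\chi_i$ in place of $a$, where $\chi_i=(u_{(i)}/u_i^{\varepsilon})^p$ converges boundedly to $\mathbf{1}_{\{v_i>0\}}$.

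With $z=v_1^{\varepsilon}-v_2^{\varepsilon}$ and $M=(v_1^{\varepsilon}+v_2^{\varepsilon})/2$ we have
$$
z_t=nM\Delta z+nz\Delta M+2\nabla M\cdot\nabla z+a(\chi_1-\chi_2),
$$
and $z=0$ on the boundary. Multiplying by $|z|^{q-2}z$ (regularized at $z=0$ if $q<2$) and integrating by parts, we find
$$
\frac1q\frac{d}{dt}\int|z|^q\leq(2-n-nq)\int|z|^{q-2}z\,\nabla M\cdot\nabla z+\int a|z|^{q-1}|\chi_1-\chi_2|.
$$
The first coefficient on the right is zero. We integrate in time and let $\varepsilon\to0$.
\end{proof}

\section{Selection of the interface}\label{sec.edge}

For $0\leq r\leq1$, the roots of $g^2-\beta rg+a(r)=0$ are
$$
g_{\pm}(r)=\frac{\beta r}{2}\big(1\pm y(r)\big),\qquad y(r)=\sqrt{1-r^{2k}}.
$$
The function $g_-$ is increasing and $\frac{\beta}{4}r^{2k+1}\leq g_-\leq\frac{\beta}{2}r^{2k+1}$. Define
$$
S(\xi)=\int_{|\xi|}^1g_-(r)\,dr\quad\text{for } |\xi|\leq1,\qquad S(\xi)=0\quad\text{for } |\xi|>1,
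$$
and $\cS_\tau(x,t)=(\tau-t)^{-\nu}S(x(\tau-t)^{\beta})$. In the open unit ball $S$ is concave and of class $C^2$, and $Q[S]=0$. Moreover,
\begin{gather}
\frac{\beta}{8(k+1)}\leq S(0)\leq\frac{\beta}{4(k+1)},\label{S0}\\
S=\frac{\beta}{2}(1-r)-c_k(1-r)^{3/2}+O\big((1-r)^2\big)\quad\text{as } r=|\xi|\to1^-,\label{S1}
\end{gather}
with $c_k>0$, and $|\Delta S|$ is comparable to $(1-r)^{-1/2}$ near $r=1$. Therefore $\nu+n|\Delta S|\geq\kappa S^{-1/2}$ in the unit ball for some $\kappa>0$. For every constant $c\geq0$ it follows that
\begin{equation}\label{absorb}
\cE[S+c]=-(S+c)(\nu+n|\Delta S|)\leq-\kappa\sqrt c\qquad\text{for } |\xi|<1.
\end{equation}
In particular, $\cS_\tau$ is a barrier for $t<\tau$. Since $\cS_\tau(\cdot,0)\geq v_0$ for small $\tau>0$, we have $T>0$, and $T<\infty$ by \eqref{mono}.

\begin{lemma}\label{lem.fit}
Let $v$ be a minimal solution such that, for some $t_0<\tau$,
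\begin{equation}\label{fit}
v(t_0)\leq\cS_\tau(t_0),\qquad R(t_0)=(\tau-t_0)^{-\beta}.
\end{equation}
Then $T=\tau$, and $v(t)\leq\cS_T(t)$, $R(t)=(T-t)^{-\beta}$ for all $t\in[t_0,T)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem.comp} gives $T\geq\tau$ and $v\leq\cS_\tau$. By \eqref{mono}, $T\leq t+R(t)^{-k}\leq\tau$ for $t\geq t_0$.
\end{proof}

The square root in \eqref{absorb} means that an excess over $S$ disappears in \emph{finite} time. This is why the interface is selected exactly.

\begin{proposition}\label{prop.fit}
Every minimal solution satisfies \eqref{fit} for some $t_0<T$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} We show that $R(t)\to\infty$ as $t\to T$. Otherwise the increasing function $R$ is bounded, and comparison with $\|v_0\|_\infty+Ct$ in a large ball shows that $v$ is bounded. There is then $\eta>0$ such that $v(t)\leq\cS_{t+\eta}(t)$ for every $t<T$. Lemma \ref{lem.comp} yields $T\geq t+\eta$ for all $t<T$, which is absurd.

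\step{Step 2.} Fix $t_0<T$, let $\tau=t_0+R(t_0)^{-k}$, and use the self-similar variables associated to $\tau$. By \eqref{mono} we have $T\leq\tau\leq R(0)^{-k}$, and $w$ vanishes for $|\xi|\geq1$ as long as $t\leq t_0$. At $t=0$ we have $w\leq c_0:=R(0)^{-k\nu}\|v_0\|_\infty$, a bound that does not depend on $t_0$.

Let $c(s)$ solve $c'=-\kappa\sqrt c$, starting from $c_0$ at $t=0$. By \eqref{absorb} and Lemma \ref{lem.comp} in $\{|\xi|<1\}$, we have $w\leq S+c(s)$ while $c(s)>0$ and $t\leq t_0$. The function $c$ vanishes after an $s$-interval of length $2\sqrt{c_0}/\kappa$. The $s$-interval corresponding to $[0,t_0]$ has length
$$
\ln\frac{\tau}{\tau-t_0}\geq\ln\big(TR(t_0)^k\big),
$$
which is larger if $t_0$ is close to $T$, by Step 1. Thus $v\leq\cS_\tau$ at some time before $t_0$, and hence also at $t_0$.
\end{proof}

\section{Non-radial barriers and the set of directions}\label{sec.barrier}

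Write $x=r\omega$, $z=k\ln r$ and $\delta=(T-t)r^k=|\xi|^k$. Let $X\geq0$ be a $C^{1,1}$ function on $\sph$, and let $\mu(z)\geq0$ be smooth and bounded, with $|\mu''|\leq\mu'$. Our barriers are
\begin{equation}\label{H}
H=\frac{\beta^2}{2}r^{k+2}\,(h-\delta h^2),\qquad h=(G-\delta)_+,\qquad G=1-\mu(z)X(\omega).
\end{equation}
We write $H_0$ for the radial self-similar function obtained with $\mu=0$, and we set
\begin{gather*}
\zeta=\delta h,\qquad A=1-2\zeta,\\
\Gamma=1-(G-G_z)^2-\beta^2|\nabla_\omega G|^2,\qquad \Lambda=G+\beta^2\Delta_\omega G.
\end{gather*}
For $N=1$ the angular derivatives are absent. Where $h>0$ we have $h+\delta\leq1$, so $0\leq\zeta\leq1/4$ and $1/2\leq A\leq1$. The inequality $\Gamma\geq0$ says that the interface of $H$ moves at least with the minimal speed.

\begin{lemma}\label{lem.H}
With $K$ as in \eqref{K}, we have almost everywhere in $\{h>0\}$
\begin{gather}
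2r^{-k}\Delta H\leq A(\Lambda-4\delta)+\big((N+2)\beta+2N\beta^2\big)h,\label{lapH}\\
\frac{\cL H}{a}\leq-4\zeta(1-\zeta)(1-4\zeta)-(2-K)h^2-A^2\Gamma+n(1-\zeta)Ah(\Lambda-4\delta).\label{LH}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi=h-\delta h^2=(1-\zeta)h$, and let $D=\beta r\partial_r$ at fixed $t$. Then $D\delta=\delta$ and $Dh=G_z-\delta$. With $J=h-\delta+G_z\leq h$ we find
$$
(D+1)\phi=AJ,\qquad DA=-2\delta J,\qquad \nabla_\omega\phi=A\nabla_\omega G,
$$
and therefore
\begin{gather*}
H_t=2a(A+h^2),\qquad |\nabla H|^2=a\left[(AJ+2\beta\phi)^2+\beta^2A^2|\nabla_\omega G|^2\right],\\
2r^{-k}\Delta H=(D+1)(AJ)+\beta^2\Delta_\omega\phi+(N+2)\beta AJ+2N\beta^2\phi.
\end{gather*}
Furthermore,
$$
(D+1)(AJ)+\beta^2\Delta_\omega\phi=A(\Lambda-4\delta+2G_z+G_{zz})-2\delta\big(J^2+\beta^2|\nabla_\omega G|^2\big).
$$
Since $2G_z+G_{zz}\leq0$, $AJ\leq h$ and $\phi\leq h$, we obtain \eqref{lapH}.

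Next, $G_z\leq0$ gives
$$
J^2=(G-G_z)^2-4h(\delta-G_z)\leq(G-G_z)^2-4\zeta.
$$
Hence
$$
\frac{|\nabla H|^2+a-H_t}{a}\leq(1-A)^2-4\zeta A^2-A^2\Gamma-(2-4\beta-4\beta^2)h^2.
$$
Here $(1-A)^2-4\zeta A^2=-4\zeta(1-\zeta)(1-4\zeta)$. Adding $nH\Delta H/a=n\phi\cdot2r^{-k}\Delta H$ and using \eqref{lapH}, we arrive at \eqref{LH}.
\end{proof}

In self-similar variables, $H_0=\frac{\beta}{2}(1-|\xi|)+O((1-|\xi|)^2)$ as $|\xi|\to1^-$. By \eqref{S1} we can thus fix $r_1<1$ such that
\begin{equation}\label{r1}
\cS_T<H_0\qquad\text{for } r_1\leq|\xi|<1.
\end{equation}
Taking $r_1$ closer to $1$, we also arrange that $\delta\geq1/2$ and $Kh^2\leq4\zeta(1-\zeta)(1-4\zeta)$ whenever $|\xi|\geq r_1$. This is possible because then $h\leq1-r_1^k$ and $h/2\leq\zeta\leq h$.

\begin{proposition}\label{prop.dir}
Assume \eqref{fit} and let $\Sigma(t)=\{\omega:R(t)\omega\in\supp v(t)\}$. Then $\Sigma(t)=\Sigma:=\Sigma(t_0)$ for all $t\in[t_0,T)$. Moreover, every $\omega_0\notin\Sigma$ has a neighborhood in $\real^N$ where $w(\cdot,s)$ vanishes for all $t\in[t_0,T)$.
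\end{proposition}

\begin{proof}
If $\omega\in\Sigma$, Lemma \ref{lem.speed}(a) gives $v(r\omega,t)>0$ for $R(t_0)\leq r<R(t)$. Thus $\Sigma\subseteq\Sigma(t)$, and it remains to prove the last assertion.

Choose a smooth $X$ with $0\leq X\leq1$, $X(\omega_0)=1$ and $\supp X\cap\Sigma=\emptyset$, and let $\mu>0$ be a small constant. Since $|\nabla_\omega X|^2\leq CX$, we have $\Gamma\geq\mu X-C\mu^2X\geq0$ and $\Lambda\leq2$. By \eqref{LH} and the choice of $r_1$, the function $H$ is a barrier in $\{|\xi|>r_1\}$. On $\{|\xi|=r_1\}$ we have $v\leq\cS_T<H$ if $\mu$ is small.

Consider now $t=t_0$ and $|\xi|\geq r_1$. Where $X=0$ we have $H=H_0\geq v$. The set
$$
\supp v(t_0)\cap\{|\xi|\geq r_1,\ \omega\in\supp X\}
$$
is a compact subset of $\{|\xi|<1\}$. On it $v<H_0$ by \eqref{r1}, so that $v\leq H$ for $\mu$ small. Lemma \ref{lem.comp} gives $v\leq H$ for $|\xi|>r_1$ and $t\geq t_0$. Finally, $H$ vanishes for $|\xi|^k\geq1-\mu X(\omega)$.
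\end{proof}

\section{Existence of the profiles}\label{sec.prof}

Let $v$ be a minimal solution with set of directions $\Sigma$, and consider the solutions
$$
v_\lambda(x,t)=\lambda^{\nu}v(\lambda^{-\beta}x,T+\lambda t),\qquad -T/\lambda\leq t<0.
$$
Note that $v_\lambda(\cdot,-1)=w(\cdot,-\ln\lambda)$. For $\lambda$ small, $v_\lambda\leq\cS_0$ on any given compact time interval. The family is therefore equicontinuous, and every sequence $\lambda\to0$ has a subsequence converging locally uniformly to a solution $W\leq\cS_0$ on $\real^N\times(-\infty,0)$. We call such a $W$ a \emph{limit solution} of $v$. For solutions on $(-\infty,0)$, the notation $W_\lambda$ refers to $T=0$. Set
$$
\cP_\Sigma=\{(x,t):t<0,\ x|t|^{\beta}\in\Omega_\Sigma\}.
$$

\begin{lemma}\label{lem.pos}
Every limit solution of $v$ is positive in $\cP_\Sigma$.
\end{lemma}

\begin{proof}
Let $(x_1,t_1)\in\cP_\Sigma$, let $e\in\Sigma$ be closest to $x_1/|x_1|$, and let $\theta$ be the angle between $x$ and $e$. There are $\tau\in(0,1]$ and a closed ball centered at $x_1$, not containing the origin, on which $k\theta<\pi/2$ and $-\rho\cos k\theta<t_1-\tau$.

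Put $\rho_0=(T-t_0)/\lambda$. The point $\rho_0^{-\beta}e$ belongs to $\supp v_\lambda(-\rho_0)$, and
$$
-\rho_0+|\rho_0-\rho e^{ik\theta}|\to-\rho\cos k\theta\qquad\text{as }\lambda\to0,
$$
uniformly on the ball. By \eqref{dist} and Lemma \ref{lem.speed}(a), $v_\lambda(t_1-\tau)>0$ on the ball for $\lambda$ small. Lemma \ref{lem.speed}(b) then bounds $v_\lambda(x_1,t_1)$ from below, independently of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.edge}]
The two identities and the upper rate follow from Lemma \ref{lem.fit} and Propositions \ref{prop.fit} and \ref{prop.dir}. The lower rate holds because no limit solution vanishes identically at $t=-1$. Finally, for $\tau=R(0)^{-k}$, the concavity of $S$ and \eqref{S0} give
$$
\cS_\tau(x,0)\geq\frac{\beta}{4\sigma}R(0)^{k+1}\big(R(0)-|x|\big).
$$
Hence \eqref{fit} holds with $t_0=0$ if the Lipschitz constant of $v_0$ is at most $\beta R(0)^{k+1}/(4\sigma)$. In the original variables this is the stated condition.
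\end{proof}

\begin{proof}[Proof of Theorem \ref{th.prof}]
Let $\mathcal A$ be the class of solutions on $\real^N\times(-\infty,0)$ which are positive in $\cP_\Sigma$. It is invariant under $W\mapsto W_\lambda$. By Lemma \ref{lem.speed}(b), the functions $W(\cdot,-1)$ with $W\in\mathcal A$ have a common positive lower bound near each point of $\Omega_\Sigma$. Summing a series of small bumps, we obtain a continuous $\varphi$ such that
$$
\{\varphi>0\}=\Omega_\Sigma,\qquad \varphi\leq S,\qquad \varphi\leq W(\cdot,-1)\quad\text{for all } W\in\mathcal A.
$$
Let $V$ be the minimal solution with $V(-1)=\varphi$. It satisfies \eqref{fit} with $t_0=-1$ and $\tau=0$. So it blows up at time $0$, and its set of directions is $\overline{\Omega_\Sigma}\cap\sph=\Sigma$.

For $W\in\mathcal A$ and $\lambda>0$, minimality gives $V\leq W_{1/\lambda}$, that is, $V_\lambda\leq W$. Thus every limit solution of $V$ lies below every element of $\mathcal A$. By Lemma \ref{lem.pos} it also belongs to $\mathcal A$. Consequently $V$ has a single limit solution, which is the least element of $\mathcal A$. It is invariant under scaling, so it has the form $|t|^{-\nu}F_\Sigma(x|t|^{\beta})$. We let $f_\Sigma$ be the profile with pressure $F_\Sigma$.

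The limit solutions of any other minimal solution with set of directions $\Sigma$ also belong to $\mathcal A$, and so they lie above the least element. The assertions on the supports follow from positivity in $\Omega_\Sigma$, from the bound by $S$ and from Proposition \ref{prop.dir}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By Theorem \ref{th.edge}, the set of directions consists of the directions of the farthest points of $x_0+\supp u_0$. Each of them is a subgradient at $x_0$ of the convex function $x_0\mapsto\max\{|x+x_0|:x\in\supp u_0\}$, which is differentiable almost everywhere.

(b) Take $\tau<T$ close to $T$, so that $v(t_1)\leq\cS_\tau(t_1)$, and let $R'=(\tau-t_1)^{-\beta}>R(t_1)$. Replace $v(t_1)$ by its maximum with a small bump that lies below $\cS_\tau(t_1)$ and whose support is a small ball tangent from the inside to $\{|x|=R'\}$ at $R'e$. The new datum satisfies \eqref{fit}, and Proposition \ref{prop.dir} applies.
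\end{proof}

\section{Convergence to the profiles}\label{sec.conv}

The contraction lemma reduces the convergence of the solution to a statement about its support.

\begin{lemma}\label{lem.rigid}
If every limit solution of $v$ vanishes outside $\overline{\cP_\Sigma}$, then $w(s)\to F_\Sigma$ uniformly as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $W$ be a limit solution and $W_*=|t|^{-\nu}F_\Sigma(x|t|^{\beta})\leq W$. Both positivity sets lie between $\cP_\Sigma$ and its closure. These differ by a null set, since $\partial\Omega_\Sigma$ lies in the radial graph of a continuous function. Lemma \ref{lem.contr} and the bound $W\leq\cS_0$ give, for $t'<t<0$,
$$
\|W(t)-W_*(t)\|_q\leq\|W(t')-W_*(t')\|_q\leq|t'|^{-\nu-N\beta/q}\|S\|_q.
$$
Letting $t'\to-\infty$ we obtain $W=W_*$.
\end{proof}

\noindent\textbf{Isolated directions.} Under \eqref{K}, the functions \eqref{H} are barriers everywhere and not only near the interface. We can then let $\mu$ grow from $0$ to $1$, which deforms the ball into the petals.

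\begin{proposition}\label{prop.petal}
Assume \eqref{K}, and let $\Sigma$ be finite with mutual distances larger than $2\pi\beta$. For $\varepsilon>0$ small, define
$$
X=1-\cos\big(\min\{k(\theta_\Sigma-\varepsilon)_+,\pi\}\big),\qquad \mu(z)=\frac{1}{1+Le^{-z/2}}.
$$
If $v$ is a minimal solution with set of directions $\Sigma$, there are $\lambda,L>0$ such that $v_\lambda\leq H+\mathbf{1}_{\{|x|<1\}}$ in $\real^N\times[-1,0)$, where $H$ is given by \eqref{H} with $T=0$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. $H$ is a strict barrier.} Condition \eqref{K} implies $\beta<1/2$. For $\varepsilon$ small, the caps of radius $\pi\beta+\varepsilon<\pi/2$ centered at the points of $\Sigma$ are disjoint. Hence $X\in C^{1,1}$ and
$$
\beta^2|\nabla_\omega X|^2=X(2-X),\qquad \beta^2\Delta_\omega X\geq1-X\quad\text{a.e. in } \{X>0\}.
$$
The inequality holds because the term $(N-2)\cot\theta\,\partial_\theta X$ in $\Delta_\omega X$ is non-negative. Since $\mu'=\mu(1-\mu)/2$, we have $|\mu''|\leq\mu'$ and
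$$
\Gamma=2(\mu-\mu')X-(\mu-\mu')^2X^2-\mu^2X(2-X)\geq\mu(1-\mu)X.
$$
Let $b=1-\mu$ where $X>0$, and $b=1$ where $X=0$. Then $\Lambda\leq b\leq1$ and $\Gamma\geq b(1-G)$. Using $1=h+\delta+(1-G)$, we get
$$
h(\Lambda-4\delta)\leq bh\big(h+\delta+1-G\big)-4\zeta\leq h^2+h\Gamma.
$$
Also $(1-\zeta)h\leq A$, because $h+\zeta(2-h)\leq h+(1-h)h(2-h)\leq1$. The last term in \eqref{LH} is therefore at most $nh^2+A^2\Gamma$, and
\begin{equation}\label{strict}
\cL H\leq-(2-n-K)\,ah^2.
\end{equation}
The coefficient $2-n-K$ is positive by \eqref{K}. The same computation applies to $H_0$.

\step{Step 2. A radial bound.} By \eqref{lapH}, in $\{|\xi|<1\}$ we have
$$
n(T-t)\Delta H_0\leq\frac12\delta(1-4\delta)_++\frac K2\zeta\leq\frac1{32}+\frac K8<1.
$$
Thus $H_0+M/(T-t)$ is a barrier in $\{|\xi|<1\}$ for every $M>0$. By \eqref{mono}, $v=0$ for $|\xi|\geq1$. Taking $M$ large we obtain $v\leq H_0+M/(T-t)$, and hence
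\begin{equation}\label{radial}
v_\lambda(\cdot,-1)\leq H_0(\cdot,-1)+M\lambda^{2\beta}.
\end{equation}
From here on, $H$ and $H_0$ are taken with $T=0$.

\step{Step 3. A correction near the origin.} Fix $r_2\in(r_1,1)$ and a smooth cut-off $0\leq\chi\leq1$, equal to $1$ for $|x|\leq r_1$ and to $0$ for $|x|\geq r_2$. For $|x|\leq1$ we have $\mu\leq1/L$. Therefore, in $\{|x|\leq r_2,\ -1\leq t<0\}$ and for all large $L$, the function $h$ is bounded below by a positive constant, and $H$ is bounded in $W^{2,\infty}$ with respect to $x$. Both bounds are uniform in $L$.

Fix $M_1\geq n|\Delta H|$ in this region and let $\psi=\eta e^{M_1t}\chi(x)$, with $0<\eta<1$. Then
$$
\cL(H+\psi)=\cL H+\psi(n\Delta H-M_1)+n(H+\psi)\Delta\psi+(2\nabla H+\nabla\psi)\cdot\nabla\psi.
$$
The last two terms are $O(\eta)$ and are supported in $\{r_1\leq|x|\leq r_2\}$, where \eqref{strict} gives $\cL H\leq-c<0$. We can thus fix $\eta$, independently of $L$, so that $H+\psi$ is a barrier in $\real^N\times[-1,0)$.

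\step{Step 4. Comparison.} Fix $\lambda\leq T-t_0$ with $M\lambda^{2\beta}<\eta e^{-M_1}/2$. As $L\to\infty$, $H(\cdot,-1)\to H_0(\cdot,-1)$ uniformly in the unit ball. For $L$ large, \eqref{radial} gives $v_\lambda\leq H+\psi$ at $t=-1$ in $\{|x|\leq r_1\}$. In $\{|x|\geq r_1\}$ we have $v_\lambda\leq H$ at $t=-1$ by the compactness argument in the proof of Proposition \ref{prop.dir}, because $\supp X\cap\Sigma=\emptyset$. Lemma \ref{lem.comp} ends the proof.
\end{proof}

\noindent\textbf{Dimension one.} Let $N=1$ and $\Sigma=\{1\}$. We write $F=F_{\{1\}}$ and let $(-\xi_1,1)$ be the component of $\{F>0\}$ containing $(0,1)$. By Theorem \ref{th.prof}, $0\leq\xi_1<1$. If $\xi_1>0$, the left interface is not determined by the minimal speed and Lemma \ref{lem.rigid} does not apply. We shall build a barrier from $F$ itself. On $(-\xi_1,1)$ we have
\begin{equation}\label{ode}
Q:=(F')^2+\beta\xi F'+a=F(\nu-nF'').
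\end{equation}

\begin{lemma}\label{lem.ode}
Let $\kappa_1=\min\{\beta,1/8\}$. Then:

(a) $F'(-r)\geq\beta r/2$ for $0<r<\xi_1$, and $y(\xi_1)\geq1/\nu$;

(b) $F'>-g_-$ on $(0,1)$, and $nF''\leq\nu-\kappa_1$ on $(-\xi_1,1)$;

(c) $F'(\xi)\to g_+(\xi_1)$ as $\xi\to-\xi_1$ from the right.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. Proof of (a).} Fix $r\in(0,\xi_1)$ and $\varepsilon>0$, and let
$$
P(\xi)=F(-r)+\varepsilon-\frac{\beta}{4}(\xi^2-r^2).
$$
Where $P>0$ and $|\xi|\leq1$ we have $\cE[P]\leq a-\beta^2\xi^2/4\leq0$. Let $w$ be the self-similar form of the solution $V$ from the proof of Theorem \ref{th.prof}. It satisfies $w\leq F$ and $w\to F$, and it vanishes initially for $\xi\leq0$. We apply Lemma \ref{lem.comp} with the barrier $P_+$, in $\{-1<\xi<-r\}$ if $P(-1)>0$ and in $\{\xi<-r\}$ otherwise. This gives $F\leq P_+$ on $(-1,-r)$. Letting $\varepsilon\to0$ we obtain $F'(-r)\geq\beta r/2$.

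Consequently $\beta\xi_1^2/4\leq F(0)\leq S(0)$, and $\xi_1^2\leq1/(k+1)$ by \eqref{S0}. Since $(1+k)^k\geq1+k\ln(1+k)\geq1+k^2/(1+k)$, we conclude that
$$
y(\xi_1)^2\geq1-(1+k)^{-k}\geq\frac{k^2}{k^2+k+1}\geq\frac{k^2}{(k+2)^2}=\frac1{\nu^2}.
$$

\step{Step 2. The slope at the left end.} We claim that (c) holds if $F''$ is bounded from above or from below near $-\xi_1$. In that case $F'$ has a limit $\ell\in[0,\infty]$ at $-\xi_1$. By the distributional equation, $(f^m)'$ is continuous on $\real$ for every profile $f$, so it vanishes at the zeros of $f$. This means that $F^{1/n}F'\to0$ at $-\xi_1$. By \eqref{ode},
$$
\big(F^{1/n}(F'+\beta\xi)\big)'=\left(\beta+\frac{\nu}{n}\right)F^{1/n}-\frac anF^{1/n-1}\leq CF^{1/n}.
$$
If $F$ is increasing near $-\xi_1$, integration yields $F'+\beta\xi\leq C(\xi+\xi_1)$, whence $\ell\leq\beta\xi_1$.

For $\xi_1=0$ this excludes $\ell>0$, so $\ell=0=g_+(0)$. For $\xi_1>0$ we get $\beta\xi_1/2\leq\ell<\infty$. If the limit of $Q$ were not zero, \eqref{ode} would show that $F''$ has constant sign and $|F''|\geq c/(\xi+\xi_1)$, which is incompatible with a finite $\ell$. Thus $\ell=g_+(\xi_1)$.

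\step{Step 3. Proof of (b) for $\xi<0$.} Let $Z=Q-\kappa_1F=F(\nu-\kappa_1-nF'')$. We have to show that $Z\geq0$, and we compute
\begin{equation}\label{Z}
Z'=(2F'+\beta\xi)F''+(\beta-\kappa_1)F'+a',\qquad |a'|=\frac{\beta(\beta+1)}{2}|\xi|^{2k+1}.
\end{equation}
At $\xi=-r\in(-\xi_1,0)$, write $F'=\beta r(1+b)/2$ with $b\geq0$, so that $Q=\beta^2r^2(b^2-y^2)/4$. Where $Z\leq0$ we have $F''\geq\nu-\kappa_1$, and therefore
$$
Z'\geq\beta r\left[b(\nu-\kappa_1)-\frac{1+\kappa_1}{2}\right]>0\qquad\text{if } b\geq\frac{3}{4\nu}.
$$
At a zero of $Z$ we have $Q>0$, so $b>y\geq1/\nu$ and $Z'>0$. If $Z$ were negative at some point, it would thus be negative on the whole interval between $-\xi_1$ and that point, and $F$ would be convex there. Step 2 would give $Z\to0$ and $b\to y(\xi_1)\geq1/\nu$ at $-\xi_1$. Then $Z'>0$ near $-\xi_1$, contradicting $Z<0$.

In particular, if $\xi_1>0$, then $Z(0)\geq0$ and $F'(0)>0$.

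\step{Step 4. Proof of (b) for $\xi>0$.} Whether or not $F(0)=0$, there are points arbitrarily close to $0$ where $F'>0$. At a point of $(0,1)$ where $F'=-g_-$ we have $Q=0$, so $F''=\nu/n$ and $(F'+g_-)'>0$. Hence $F'+g_-$ stays positive on $(0,1)$.

It follows that $2F'+\beta\xi>0$ and $(\beta-\kappa_1)F'+a'\geq a'-\beta g_-\geq0$. By \eqref{Z}, $Z'>0$ at every zero of $Z$ in $(0,1)$, and also at $\xi=0$ if $F(0)>0$ and $Z(0)=0$. This proves $Z\geq0$ when $F(0)>0$. If $F(0)=0$ and $Z(\xi_2)<0$, then $Z<0$ on $(0,\xi_2)$. There $F$ is convex, so $\xi F'\geq F$ and $Q\geq\beta F\geq\kappa_1F$, a contradiction.

This proves (b). Now $F''$ is bounded from above, and (c) follows from Step 2.
\end{proof}

\begin{proposition}\label{prop.one}
If $N=1$ and $v$ is a minimal solution with $\Sigma=\{1\}$, then $w(s)\to F$ uniformly as $s\to\infty$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. A family of strict barriers.} Let $y_1=y(\xi_1)$. Define $\widehat F$ on $[-1,1]$ by $\widehat F=F$ on $[-\xi_1,1]$ and
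$$
\widehat F'(-r)=\frac{\beta r}{2}\left(1+\frac{y(r)^2}{y_1}\right),\qquad \xi_1\leq r\leq1.
$$
By Lemma \ref{lem.ode}(c), $\widehat F\in C^1([-1,1))$. For $\xi=-r$ with $\xi_1<r<1$, the function $\widehat F$ is negative and
$$
\widehat F''\leq\frac{r^{2k}}{y_1}\leq\nu,\qquad Q[\widehat F]=\frac{\beta^2r^2y^2}{4}\left(\frac{y^2}{y_1^2}-1\right)<0.
$$
Let $c_*=-\widehat F(-1)$ and $0<c<c_*$. Where $\widehat F+c>0$ we have
\begin{align*}
\cE[\widehat F+c]&=c(nF''-\nu)\leq-\kappa_1c&&\text{on } (-\xi_1,1),\\
\cE[\widehat F+c]&\leq-(1-n)\nu(\widehat F+c)+Q[\widehat F]&&\text{on } (-1,-\xi_1).
\end{align*}
In the second line both terms are non-positive, and they do not vanish together on the closure of the set under consideration. Hence, for any $[c_1,c_0]\subset(0,c_*)$, there is $\eta>0$ such that $\cE[\widehat F+c]\leq-\eta$ in $\{\widehat F+c>0\}$ for all $c\in[c_1,c_0]$.

\step{Step 2. Comparison.} We have $\widehat F'\geq\beta|\xi|/2>S'$ on $(-1,0)$ and $\widehat F'>-g_-=S'$ on $(0,1)$. Thus $\widehat F+c_*>S$ on $(-1,1]$. At the time $s_0$ corresponding to $t_0$, we know that $w\leq S$ and that $\supp w(s_0)$ is a compact subset of $(-1,1]$. So there is $c_0\in(0,c_*)$ with $w(s_0)\leq(\widehat F+c_0)_+$.

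Given $c_1\in(0,c_0)$, let $c(s)=\max\{c_1,\,c_0-\eta(s-s_0)\}$. By Step 1, $(\widehat F+c(s))_+$, extended by zero for $\xi<-1$, is a barrier in $\{\xi<1\}$. At $\xi=1$ it is positive, while $w=0$. Lemma \ref{lem.comp} gives $w(s)\leq(\widehat F+c_1)_+$ for $s$ large. Since $c_1$ is arbitrary, every limit point of $w(s)$ lies below $\widehat F_+\leq F$. It lies above $F$ by Theorem \ref{th.prof}(b).
\end{proof}

\noindent\textbf{Remark.} The proof shows that, in the original variables, $\supp f_{\{1\}}=[-\xi_1\xi_{max},\xi_{max}]$ with $0\leq\xi_1\leq\sqrt{2/\sigma}$. When $\xi_1>0$, the left interface has the steep slope $g_+$. It then belongs to the half of the critical parabola which, by \cite[Proposition 3.1]{IS22}, is not reached by any even profile.

\begin{proof}[Proof of Theorem \ref{th.conv}]
\textbf{Part (b)} follows from Lemma \ref{lem.rigid}, since for $\Sigma=\sph$ the set $\overline{\cP_\Sigma}$ contains the positivity set of $\cS_0$.

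For \textbf{part (a)}, the set $\Sigma$ is $\{-1,1\}$, $\{1\}$ or $\{-1\}$. The first case is part (b), and the other two follow from Proposition \ref{prop.one} by reflection. The three profiles are distinct, and they all occur, by Theorem \ref{th.prof}(a).

For \textbf{part (c)} we apply Proposition \ref{prop.petal}. Since $H\leq\beta^2|x|^{k+2}/2$, it gives the pointwise bound on $u$. It also shows that $v_\lambda$ vanishes where $|x|\geq1$ and $|t||x|^k\geq1-\mu X$, and $\mu\to1$ as $|x|\to\infty$. Hence every limit point of the sets $\supp w(s)$, as $s\to\infty$, lies in
$$
\{0\}\cup\Big\{|\xi|^k\leq\cos\big(\min\{k(\theta_\Sigma-\varepsilon)_+,\pi\}\big)\Big\}.
$$
As $\varepsilon$ is arbitrary, it lies in $\overline{\Omega_\Sigma}$. All limit solutions therefore vanish outside $\overline{\cP_\Sigma}$, and Lemma \ref{lem.rigid} gives $w(s)\to F_\Sigma$. Finally, $F_\Sigma$ is positive in $\Omega_\Sigma$ and vanishes outside its closure. This identifies its positivity set and completes the proof of the Hausdorff convergence of the supports.
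\end{proof}

\end{document}
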